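# READING POLICIES FOR JOINS: SHORT PROOFS FROM A PRODUCT IDENTITY

Claude

*Autonomous unpublished manuscript*

Suppose that records are read one at a time from two infinite sources, and that $M(n)$ is the total score of the cross-source pairs among the first $n$ records. Russo and Shyamalkumar showed that the *greedy* reading policy maximizes $\mathbb E M(n)$ for all $n$. They also proved an invariance principle for $M(n)$ and measured the gap between the greedy and *alternating* policies. We give short proofs of all these theorems at full strength. Optimality holds because the greedy policy merges two sorted lists. The rest comes from writing $M(n)$ as a product of two partial sums plus a small remainder of mean zero. The product also gives an exact formula for $\mathbb E M(n)$ under every policy.

## 1. Introduction

Consider a query that joins a table $\mathbf R$ of job applicants to a table $\mathbf S$ of vacancies, and that reports results while it is still reading. An applicant $x$ and a vacancy $y$, once both have been read, contribute a score $\phi(x,y)\ge0$. In the *equijoin* the score is 1 if the two records carry the same label and 0 otherwise. Before each read one must choose a table, with the aim of making the accumulated score $M(n)$ large on average.

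*The alternating and greedy policies.* An alternating policy reads the two tables equally often, whatever it sees. A greedy policy maximizes the expected gain from the next read. These policies were compared by Lawrence, Russo and Shyamalkumar [9, 11], who proved that the greedy policy is optimal for the equijoin of infinite populations. Russo and Shyamalkumar [10] extended this to general scores and developed the asymptotic theory. Their main conclusions are the optimality theorem, an invariance principle, and a three-part comparison of the two policies. To our knowledge, theirs are the simplest proofs so far available.

*An illustrative example.* The method can be seen in the coin example of [10], where $\mathbf R$ is a fair coin and $\mathbf S$ is a two-headed coin. Let $u$ be the number of heads seen from $\mathbf R$, let $v$ be half the number of tosses of $\mathbf S$, and put $D=u-v$. Then
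$$M(n)=2uv=\tfrac12(u+v)^2-\tfrac12D^2 .$$
The sum $u+v$ has drift $1/2$ whichever coin is tossed, and each toss of the fair coin adds $1/4$ to its variance. The expected number of such tosses is $n/2+\mathbb ED$. So every policy satisfies
$$\mathbb EM(n)=\frac{n^2}{8}+\frac n{16}+\frac{\mathbb ED}{8}-\frac{\mathbb ED^2}{2}.$$
The greedy policy keeps $|D|\le1$. The alternating policy lets $\mathbb ED^2$ grow like $n/8$, and so it loses $n/16$. We shall see that the product form survives for general sources, up to a remainder that does not affect the mean.

### 1.1. Overview of results

The theorems below have the same numbers as in [10], and no result of that paper is used to prove them.

In Section 2 we prove optimality by a pathwise comparison, in place of induction on value functions, and we record the product identity.

In Section 3 we prove the invariance principle and the limit laws for the greedy allocation. The proofs in [10] use a law of the iterated logarithm (LIL) for canonical $U$-statistics, a strong approximation for martingales and a theorem on lag sums. Here one Borel–Cantelli estimate and the classical theory of i.i.d. sums suffice.

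The saving is largest in Section 4. The comparison in [10] rests on a sequence of stopping times and six lemmas, which include uniform integrability estimates and a martingale Berry–Esseen bound. Here the comparison of means is a second-moment calculation. The other two comparison theorems follow from one short lemma and the ordinary central limit theorem (CLT).

The statements are those of [10], with two additions. The asymptotic results hold for all bounded scores, and Theorem 4.1 has an exact form with a bounded error. The classical tools we use are stated in the Appendix.

### 1.2. Notation

We write $\log_2n=\log\log n$, and $\Phi$ is the standard normal distribution function. Estimates $O(\cdot)$ and $o(\cdot)$ for random quantities hold almost surely, with constants that may depend on the sample path.

## 2. Preliminaries

The labels $\{L_{\mathbf R}(i)\}_{i\ge1}$ and $\{L_{\mathbf S}(j)\}_{j\ge1}$ are independent i.i.d. sequences with values in arbitrary measurable spaces. The score $\phi$ is nonnegative, and $\mu:=\mathbb E\phi(L_{\mathbf R}(1),L_{\mathbf S}(1))\in(0,\infty)$. Put
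$$f(x)=\mathbb E\phi(x,L_{\mathbf S}(1)),\qquad g(y)=\mathbb E\phi(L_{\mathbf R}(1),y).$$
The variables $X_{\mathbf R}(i)=f(L_{\mathbf R}(i))$ and $X_{\mathbf S}(j)=g(L_{\mathbf S}(j))$ are nonnegative with mean $\mu$. Their partial sums are $\Gamma_{\mathbf R}[a]$ and $\Gamma_{\mathbf S}[b]$, and the centered sums are
$$U_{\mathbf R}(a)=\Gamma_{\mathbf R}[a]-\mu a,\qquad U_{\mathbf S}(b)=\Gamma_{\mathbf S}[b]-\mu b .$$

### 2.1. Reading policies

After $n$ steps a policy has read the first $R(n)$ labels of $\mathbf R$ and the first $S(n)=n-R(n)$ labels of $\mathbf S$. Its score is
$$M(n)=\sum_{i\le R(n)}\sum_{j\le S(n)}\phi(L_{\mathbf R}(i),L_{\mathbf S}(j)).$$
Let $\mathcal F_n$ be generated by these labels and by a $\sigma$-field $\mathcal F_0$, independent of all labels, that carries any randomization. The choice of source at step $n+1$ must be $\mathcal F_n$-measurable. The next label of either source is then independent of $\mathcal F_n$ and has its original law.

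Following [10], we work with the two *levels* and their difference:
$$\ell_{\mathbf R}(n)=\Gamma_{\mathbf R}[R(n)],\qquad \ell_{\mathbf S}(n)=\Gamma_{\mathbf S}[S(n)],\qquad D_n=\ell_{\mathbf R}(n)-\ell_{\mathbf S}(n).$$
A read from $\mathbf R$ raises $\ell_{\mathbf R}$ by a fresh copy of $X_{\mathbf R}$, and its conditional expected gain is $\ell_{\mathbf S}(n)$. The same holds with the sources exchanged. In particular,
$$\mathbb E\ell_{\mathbf R}(n)=\mu\,\mathbb ER(n),\qquad \mathbb E\ell_{\mathbf S}(n)=\mu\,\mathbb ES(n).\tag{2.1}$$

**Definition 2.1.** A policy is *alternating* if it is $\mathcal F_0$-measurable and $R(2m)=m$ for all $m$. It is *greedy* if it always reads a source of lowest level, with ties broken in any way. The subscripts $\mathbf A$ and $\mathbf G$ refer to such policies.

### 2.2. Optimality of greedy policies

Russo and Shyamalkumar [10] relate the problem to the tax problem of [12] and solve it by dynamic programming. They also remark, without details, that one could argue in the manner of Weber's proof of the Gittins index theorem [13]. The proof below uses Weber's idea of interleaving monotone sequences. In the present problem no index has to be constructed.

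**Theorem 2.1.** *For every $n$, every greedy policy maximizes $\mathbb EM(n)$ over all reading policies.*

**Proof.** Let $\lambda_k$ be the level at time $k$ of the source read at step $k+1$. The conditional expected gain of that step is the other level, $\ell_{\mathbf R}(k)+\ell_{\mathbf S}(k)-\lambda_k$. By (2.1),
$$\mathbb EM(n)=\mu\binom n2-\mathbb E(\lambda_0+\dots+\lambda_{n-1}).$$
Now fix the labels. Any policy obtains $\lambda_0,\lambda_1,\dots$ by repeatedly removing the first remaining entry from one of the two nondecreasing lists
$$\Gamma_{\mathbf R}[0],\Gamma_{\mathbf R}[1],\dots\qquad\text{and}\qquad\Gamma_{\mathbf S}[0],\Gamma_{\mathbf S}[1],\dots .$$
A greedy policy always removes a smallest remaining entry. It therefore minimizes $\lambda_0+\dots+\lambda_{n-1}$ on every sample path. $\square$

**Remark 2.1.** The decision process in [10] may start from any levels $(\xi_1,\xi_2)$ and may use any two nonnegative increment laws with a common mean. The same proof applies: start the lists at $\xi_1$ and $\xi_2$, and add $n(\xi_1+\xi_2)$ to $\mu\binom n2$.

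**Remark 2.2.** A policy that is optimal for all $n$ must attain the pathwise minimum for all $n$, almost surely. Hence it is greedy.

### 2.3. The product identity

From now on $0\le\phi\le1$, which includes the equijoin. Let $\sigma_{\mathbf R}^2$ and $\sigma_{\mathbf S}^2$ be the variances of $X_{\mathbf R}$ and $X_{\mathbf S}$. As in [10], we assume that $\sigma^2:=\sigma_{\mathbf R}^2+\sigma_{\mathbf S}^2>0$. A greedy policy raises the lower level by at most 1, so by induction
$$|D_n|\le1\qquad\text{for every greedy policy and every }n.\tag{2.2}$$
Define
$$h(x,y)=\phi(x,y)-\frac{f(x)g(y)}{\mu},\qquad Q(a,b)=\sum_{i\le a}\sum_{j\le b}h(L_{\mathbf R}(i),L_{\mathbf S}(j)).$$
The kernel $h$ is bounded, and for all $x$ and $y$,
$$\mathbb Eh(x,L_{\mathbf S}(1))=0=\mathbb Eh(L_{\mathbf R}(1),y).\tag{2.3}$$

**Lemma 2.1.** *For every policy,*
$$M(n)=\frac{\ell_{\mathbf R}(n)\,\ell_{\mathbf S}(n)}{\mu}+Q(R(n),S(n)),\qquad \mathbb EQ(R(n),S(n))=0 .$$

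**Proof.** The first equality is the definition of $h$, summed over the pairs read. Each step adds to $Q$ terms that pair a fresh label with an old one. These have conditional mean zero by (2.3). $\square$

This splitting is a multiplicative variant of Hoeffding's decomposition [6]. The second assertion is akin to Wald's equation for $U$-statistics [3].

## 3. Weak and strong limit theorems

Fix $\alpha\in(0,1)$ and $\beta\ge0$, and put
$$K_n=R(n)-\alpha n,\qquad b(t)=\sqrt{t(\log_2t)^{1-\beta}},\qquad\kappa=\alpha(1-\alpha)\big[(1-\alpha)\sigma_{\mathbf R}^2+\alpha\sigma_{\mathbf S}^2\big].$$
Let $V_n=(1-\alpha)^2\sigma_{\mathbf R}^2R(n)+\alpha^2\sigma_{\mathbf S}^2S(n)$. Define $Z(t)=0$ for $t<V_1$, and
$$Z(t)=\frac{M(n)}n-\alpha(1-\alpha)\mu n\qquad\text{for }V_n\le t<V_{n+1}.$$

**Theorem 3.1.** *Suppose that, almost surely,*
$$K_n=o(b(n)),\tag{3.1}$$
*or that $\alpha=1/2$ and, almost surely,*
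$$K_n^2=o(n\,b(n)).\tag{3.2}$$
*Then an extension of the probability space carries a standard Wiener process $W$ such that $Z(t)-W(t)=o(b(t))$ almost surely.*

Conditions (3.1) and (3.2) are the conditions with the same numbers in [10], rewritten in terms of $K_n$.

**Corollary 3.1.** *If the hypothesis of Theorem 3.1 holds with $\beta=1$, then*
$$n^{-3/2}\big(M(n)-\alpha(1-\alpha)\mu n^2\big)\xrightarrow{\rm d}\mathrm N(0,\kappa).$$
*If it holds with $\beta=0$, then almost surely*
$$\limsup_{n\to\infty}\ \pm\frac{M(n)-\alpha(1-\alpha)\mu n^2}{n^{3/2}\sqrt{2\kappa\log_2n}}=1 .$$

For the greedy allocation, put $\rho^2=\sigma^2/(8\mu^2)$ with $\rho>0$.

**Theorem 3.2.** *For every greedy policy, $(R_{\mathbf G}(n)-n/2)/\sqrt n\xrightarrow{\rm d}\mathrm N(0,\rho^2)$.*

**Theorem 3.3.** *For every greedy policy, almost surely,*
$$\limsup_{n\to\infty}\ \pm\frac{R_{\mathbf G}(n)-n/2}{\sqrt{2\rho^2n\log_2n}}=1 .$$

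Thus greedy and alternating policies both satisfy (3.2) for every $\beta$. They obey the same CLT and LIL, with $\alpha=1/2$ and $\kappa=\sigma^2/8$.

### 3.1. Proofs of Theorems 3.1–3.3

The following bounds hold for all pairs of sample sizes at once, so they apply to every policy.

**Lemma 3.1.** *Almost surely, for all large $n$ and all integers $0\le a,a'\le n$,*
$$|U(a)-U(a')|\le\sqrt{2|a-a'|\log n}\quad\text{for }U=U_{\mathbf R},U_{\mathbf S},\qquad\text{and}\qquad|Q(a,a')|\le n^{9/8}.$$

**Proof.** By Lemma A.1(i), the first bound fails for a given $U$ and a given pair with probability at most $2n^{-4}$.

For the second, apply Lemma A.1(ii) to the sum over $i$ conditionally on the $\mathbf S$-labels. Then apply it to the sum over $j$ conditionally on $L_{\mathbf R}(1)$. By (2.3), the summands are i.i.d. and centered both times. Hence
$$\mathbb E|Q(a,a')|^p\le c_p^2\,(aa')^{p/2}\sup|h|^p.$$
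With $p=32$, Markov's inequality bounds the failure probability by a constant times $n^{-4}$. There are $(n+1)^2$ pairs, so the Borel–Cantelli lemma finishes the proof. $\square$

Write $u=U_{\mathbf R}(R(n))$ and $v=U_{\mathbf S}(S(n))$, and let $Y_n=(1-\alpha)u+\alpha v$. This is the linear term used in [10]. Substituting $\ell_{\mathbf R}(n)=\mu(\alpha n+K_n)+u$ and $\ell_{\mathbf S}(n)=\mu((1-\alpha)n-K_n)+v$ gives
$$\frac{\ell_{\mathbf R}(n)\ell_{\mathbf S}(n)}\mu=\alpha(1-\alpha)\mu n^2+nY_n+\mu(1-2\alpha)nK_n-\mu K_n^2+K_n(v-u)+\frac{uv}\mu .$$
The last three terms are $O(K_n^2+u^2+v^2)$, and $u^2+v^2=O(n\log n)$ by Lemma 3.1. So Lemmas 2.1 and 3.1 give, for every policy,
$$M(n)=\alpha(1-\alpha)\mu n^2+nY_n+\mu(1-2\alpha)nK_n+O(K_n^2+n^{9/8}).\tag{3.3}$$

**Proof of Theorem 3.1 and Corollary 3.1.** Either hypothesis gives $(1-2\alpha)K_n=o(b(n))$ and $K_n^2=o(nb(n))$. In particular $K_n=O(n^{4/5})$.

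Use Lemma A.2 for each source separately to write
$$U_{\mathbf R}(a)=W_{\mathbf R}(\tau_a),\qquad U_{\mathbf S}(a)=W_{\mathbf S}(\tau'_a),$$
with $W_{\mathbf R}$ and $W_{\mathbf S}$ independent. The equation
$$W(\kappa t)=(1-\alpha)W_{\mathbf R}(\alpha\sigma_{\mathbf R}^2t)+\alpha W_{\mathbf S}((1-\alpha)\sigma_{\mathbf S}^2t)$$
defines a standard Wiener process $W$. The LIL for $\tau$ and $\tau'$, together with the bound on $K_n$, gives
$$\tau_{R(n)}=\alpha\sigma_{\mathbf R}^2n+O(n^{4/5}),\qquad\tau'_{S(n)}=(1-\alpha)\sigma_{\mathbf S}^2n+O(n^{4/5}).$$
By Lemma A.3, $Y_n=W(\kappa n)+o(b(n))$. So (3.3) becomes
$$\frac{M(n)}n-\alpha(1-\alpha)\mu n=W(\kappa n)+o(b(n)).$$
The corollary follows from this and the LIL for $W$.

Finally, $V_n=\kappa n+O(n^{4/5})$. Uniformly for $V_n\le t<V_{n+1}$, we therefore have $b(t)\sim\sqrt\kappa\,b(n)$ and, by Lemma A.3, $W(t)=W(\kappa n)+o(b(n))$. This proves the theorem. $\square$

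**Proof of Theorems 3.2 and 3.3.** From here on $\alpha=1/2$ and $K_n=R_{\mathbf G}(n)-n/2$. Since $|K_{n+1}-K_n|=1/2$, it is enough to consider $n=2m$. With $K=K_{2m}$, inequality (2.2) reads
$$|2\mu K+U_{\mathbf R}(m+K)-U_{\mathbf S}(m-K)|\le1 .$$
Lemma 3.1 first gives $K=O(\sqrt{m\log m})$. A second application lets us replace $m\pm K$ by $m$, so that
$$K_{2m}=T(m)+O(m^{1/4}\log m),\qquad T(m):=\frac{U_{\mathbf S}(m)-U_{\mathbf R}(m)}{2\mu}.\tag{3.4}$$
Here $T$ is a centered random walk with step variance $2\rho^2$. Its CLT and LIL are the two theorems. $\square$

## 4. Comparison of the two policies

Run any greedy policy and any alternating policy on the same labels, and put $\Delta(n)=M_{\mathbf G}(n)-M_{\mathbf A}(n)$.

**Theorem 4.1.** *Every reading policy satisfies*
$$\mathbb EM(n)=\frac{\mu n^2}4+\frac{\sigma^2n}{8\mu}+\frac{\sigma_{\mathbf R}^2-\sigma_{\mathbf S}^2}{8\mu^2}\,\mathbb ED_n-\frac{\mathbb ED_n^2}{4\mu}.\tag{4.1}$$
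*Consequently $|\mathbb E\Delta(n)-\sigma^2n/(8\mu)|\le1/\mu$ for all $n$. In particular, $\mathbb E\Delta(n)/n\to\sigma^2/(8\mu)$.*

**Remark 4.1.** The last assertion is Theorem 4.1 of [10]. A bounded error is obtained in Remark 4.3 of that paper under a geometric ergodicity assumption, which is not needed here.

**Remark 4.2.** In the coin example, break ties in favor of the fair coin. Then $D_n$ converges in law to the distribution with masses $\frac12,\frac14,\frac14$ at $0,\frac12,1$. The last two terms of (4.1) tend to $\frac3{64}-\frac{10}{64}=-\frac7{64}$, which is the constant in formula (1.1) of [10].

**Theorem 4.2.** *With $N_1$ and $N_2$ independent standard normal variables,*
$$\frac{\Delta(n)}{n^{5/4}}\xrightarrow{\rm d}\frac\sigma2\sqrt{\rho|N_1|}\;N_2 .$$
*The limit is the centered normal mixture whose variance is distributed as $|\mathrm N(0,\sigma^6/(128\mu^2))|$.*

**Theorem 4.3.** *Almost surely,*
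$$\limsup_{n\to\infty}\ \pm\frac{\Delta(n)}{n^{5/4}(\log_2n)^{1/4}}=\infty\qquad\text{and}\qquad\frac{\Delta(n)}{n^{5/4}(\log_2n)^{1/4}}=O(\sqrt{\log n}).$$

### 4.1. Study of the excess reads

At time $2m$ the greedy policy has read $K_{2m}$ more labels from $\mathbf R$ than the alternating policy, and that many fewer from $\mathbf S$. For integers $|k|\le m$, put
$$H_m(k)=[U_{\mathbf R}(m+k)-U_{\mathbf R}(m)]+[U_{\mathbf S}(m-k)-U_{\mathbf S}(m)].$$
As in [10], the difference $\Delta(2m)$ is governed by $H_m(K_{2m})$. The obstacle is that the index $K_{2m}$ depends on the terms being summed.

We replace it by an index determined from earlier labels. This device is in the spirit of Anscombe [1] and of the Bahadur–Kiefer theory [5, 8], where the same type of normal mixture appears. Let $m'=m-\lceil m^{3/4}\rceil$. Define $J_m=\lfloor T(m')\rfloor$ if this has absolute value at most $m-m'$, and $J_m=0$ otherwise. Let $\mathcal H_t$ be generated by the first $t$ labels of both sources, so that $J_m$ is $\mathcal H_{m'}$-measurable.

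**Lemma 4.1.** (i) *Almost surely, $J_m=K_{2m}+o(\sqrt m)$ and $\Delta(2m)=mH_m(J_m)+o(m^{5/4})$.*

(ii) *For each real $x$,*
$$\Pr\big(H_m(J_m)\le x\sigma\sqrt{|J_m|}\ \big|\ \mathcal H_{m'}\big)=F_{J_m}(x),$$
*where the numbers $F_k(x)$ are nonrandom, do not depend on $m$, and tend to $\Phi(x)$ as $|k|\to\infty$.*

**Proof.** (i) Apply (3.3) to both policies and subtract. Since $K_{2m}^2=O(m\log m)$, this gives
$$\Delta(2m)=mH_m(K_{2m})+O(m^{9/8}).$$
By Lemma 3.1, $J_m=\lfloor T(m')\rfloor$ for all large $m$, and $T(m)-T(m')=O(m^{3/8}\log m)$. With (3.4) this gives $K_{2m}-J_m=O(m^{3/8}\log m)$. Lemma 3.1 then gives $H_m(K_{2m})-H_m(J_m)=O(m^{3/16}\log m)=o(m^{1/4})$.

(ii) If $|k|\le m-m'$, then $H_m(k)$ involves only labels with index above $m'$, so it is independent of $\mathcal H_{m'}$. It has the law of $\operatorname{sgn}(k)\sum_{i\le|k|}(X_{\mathbf R}(i)-X_{\mathbf S}(i))$. The summands are i.i.d. with mean zero and variance $\sigma^2$, so the CLT applies. $\square$

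### 4.2. Proofs of Theorems 4.1–4.3

**Proof of Theorem 4.1.** By Lemma 2.1,
$$4\mu\,\mathbb EM(n)=\mathbb E(\ell_{\mathbf R}(n)+\ell_{\mathbf S}(n))^2-\mathbb ED_n^2 .$$
The process $\ell_{\mathbf R}(n)+\ell_{\mathbf S}(n)-\mu n$ is a martingale. Each increment has conditional variance $\sigma_{\mathbf R}^2$ or $\sigma_{\mathbf S}^2$, according to the source read. Hence
$$\mathbb E(\ell_{\mathbf R}(n)+\ell_{\mathbf S}(n))^2=\mu^2n^2+\sigma_{\mathbf R}^2\,\mathbb ER(n)+\sigma_{\mathbf S}^2\,\mathbb ES(n).$$
By (2.1), $\mathbb ER(n)=n/2+\mathbb ED_n/(2\mu)$ and $\mathbb ES(n)=n/2-\mathbb ED_n/(2\mu)$. This proves (4.1).

Both variances lie in $[0,\mu]$. So for a greedy policy, (2.2) shows that the last two terms of (4.1) total at most $3/(8\mu)$ in absolute value. Also $\mathbb EM_{\mathbf A}(n)=\mu\lfloor n^2/4\rfloor$, which is within $\mu/4\le1/(4\mu)$ of $\mu n^2/4$. The stated bound follows. $\square$

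Since $|\Delta(n+1)-\Delta(n)|\le n$, it is enough to consider $n=2m$ in the two remaining proofs.

**Proof of Theorem 4.2.** By Theorem 3.2 and Lemma 4.1(i), $J_m/\sqrt{2m}\xrightarrow{\rm d}\rho N_1$. In particular $|J_m|\to\infty$ in probability, so $F_{J_m}(x)\to\Phi(x)$ in probability. As $J_m$ is $\mathcal H_{m'}$-measurable, Lemma 4.1(ii) gives (with $0/0=0$)
$$\Big(\frac{J_m}{\sqrt{2m}},\ \frac{H_m(J_m)}{\sigma\sqrt{|J_m|}}\Big)\xrightarrow{\rm d}(\rho N_1,N_2).$$
By Lemma 4.1(i), $\Delta(2m)/(2m)^{5/4}=H_m(J_m)/(2(2m)^{1/4})+o(1)$. The continuous mapping theorem finishes the proof. $\square$

**Proof of Theorem 4.3.** By Theorem 3.3 and Lemma 4.1(i), almost surely
$$\limsup_{m\to\infty}\frac{|J_m|}{\sqrt{m\log_2m}}=2\rho.\tag{4.2}$$
Lemma 3.1 gives $H_m(J_m)=O(\sqrt{|J_m|\log m})$. With (4.2) and Lemma 4.1(i), this proves the upper bound.

Now fix $x>0$ and let
$$E_m=\big\{|J_m|\ge\rho\sqrt{m\log_2m},\ \ H_m(J_m)>x\sigma\sqrt{|J_m|}\big\}.$$
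By (4.2) and Lemma 4.1(ii), $\limsup_m\Pr(E_m\mid\mathcal H_{m'})=1-\Phi(x)>0$ almost surely. For fixed $k$, let $E=\bigcup_{j\ge k}E_j$. Lévy's zero–one law (Lemma A.4) gives
$$I_E=\lim_m\Pr(E\mid\mathcal H_{m'})\ge\limsup_m\Pr(E_m\mid\mathcal H_{m'})>0\qquad\text{a.s.}$$
Hence $E_m$ occurs infinitely often, almost surely. On $E_m$ we have $H_m(J_m)>x\sigma\sqrt\rho\,(m\log_2m)^{1/4}$. Since $x$ is arbitrary, Lemma 4.1(i) shows that the limit superior for $+\Delta$ is infinite. For $-\Delta$, use the inequality $H_m(J_m)\le-x\sigma\sqrt{|J_m|}$ in the definition of $E_m$. $\square$

## APPENDIX

Besides the CLT and LIL for i.i.d. sums with finite variance, we used four classical facts. The first consists of Hoeffding's inequality [7] and the Marcinkiewicz–Zygmund inequality [4, Section 10.3].

**Lemma A.1.** *Let $\xi_1,\xi_2,\dots$ be i.i.d. and centered.*

(i) *If they take values in an interval of length 1, then $\Pr(|\xi_1+\dots+\xi_k|>t)\le2e^{-2t^2/k}$ for $t>0$.*

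(ii) *For $p\ge2$, $\mathbb E|\xi_1+\dots+\xi_k|^p\le c_pk^{p/2}\,\mathbb E|\xi_1|^p$, where $c_p$ depends only on $p$.*

The second is Skorokhod's embedding [2, Section 37].

**Lemma A.2.** *Let $U$ be a centered random walk with bounded steps of variance $s^2$. On an extension of the probability space, $U(a)=W(\tau_a)$ for all $a$. Here $W$ is a standard Wiener process, $\tau_0=0$, and the increments of $\tau$ are nonnegative and i.i.d., with mean $s^2$ and finite variance.*

The extension is made by drawing $(W,\tau)$ from its conditional law given $U$, using new independent randomness. Independent walks therefore receive independent Wiener processes.

**Lemma A.3.** *For a standard Wiener process $W$, almost surely, for every $c\ge1$,*
$$\sup\{|W(t)-W(s)|:\ 0\le s\le cn,\ 0\le t-s\le cn^{4/5}\}=O(n^{2/5}\sqrt{\log n}).$$

**Proof.** It suffices to treat integer $c$. Put $d=cn^{4/5}$. By the reflection principle,
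$$\Pr\Big(\sup_{0\le r\le2d}|W(k+r)-W(k)|>4\sqrt{d\log n}\Big)\le4n^{-4}.$$
Sum over the integers $0\le k\le cn$, apply the Borel–Cantelli lemma, and take $k=\lfloor s\rfloor$. $\square$

The last is Lévy's zero–one law [2, Section 35].

**Lemma A.4.** *If $\{\mathcal H_t\}$ is a filtration and $E\in\sigma(\bigcup_t\mathcal H_t)$, then $\Pr(E\mid\mathcal H_t)\to I_E$ almost surely.*
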